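\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\mlo}{\underline{m}}
\newcommand{\mhi}{\overline{m}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Convergence of the $\sigma_k$-Ricci curvature flow]{Sharp convergence of the $\sigma_k$-Ricci curvature flow to the generalized Loewner--Nirenberg solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2010]{Primary 53C44; Secondary 35K55, 35B40, 53C21}

\begin{abstract}
We study the Cauchy--Dirichlet problem of the $\sigma_k$-Ricci curvature flow on an arbitrary compact manifold with boundary. For all admissible initial data and all compatible boundary data $\phi$, the flow exists for all time. It converges to the generalized Loewner--Nirenberg solution whenever $\phi\to\infty$ uniformly, and this condition is necessary if $\phi$ has bounded oscillation in space. No subsolution or monotonicity assumption is made. We also bound the error from above and below, at every point and time, by the value function of a one-dimensional optimal stopping problem. This gives the sharp rate of convergence for all divergent boundary data of bounded oscillation. The error is never $O(te^{-t})$, and this limit is optimal.
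\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(M^n,g)$ is a compact connected Riemannian manifold of class $C^{4,\alpha}$ with nonempty boundary, and $n\geq3$. We write $M^\circ$ for its interior, $r$ for the distance to $\partial M$, and $\rho=-\log r$. The Loewner--Nirenberg problem asks for a complete conformal metric of constant negative scalar curvature on $M^\circ$. It was solved in \cite{LN} for Euclidean domains and in \cite{AM} for manifolds, and G.~Li \cite{Li2} gave two parabolic approaches to it. This paper concerns the flow which he introduced in \cite{Li1} for a fully nonlinear version of the problem.

\begin{defn}
For $1\leq k\leq n$, let $\sigma_k$ be the $k$-th elementary symmetric function of the eigenvalues of a symmetric $2$-tensor with respect to $g$, and let $\Gamma_k^+=\{\sigma_1>0,\dots,\sigma_k>0\}$. A $C^2$ function $u$ is admissible if the tensor
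\[
\bar\nabla^2u:=-Ric_{e^{2u}g}=-Ric_g+(n-2)\nabla^2u+\Delta u\,g+(n-2)(|du|^2g-du\otimes du)
\]
lies in $\Gamma_k^+$ at every point.
\end{defn}

Put $\bar\beta_{k,n}=(n-1)^k\binom nk$. By the work of Guan \cite{Guan} and of Gursky, Streets and Warren \cite{GSW}, there is a unique admissible function $U$ on $M^\circ$ with
\begin{equation}\label{eq:LN}
\sigma_k(\bar\nabla^2U)=\bar\beta_{k,n}e^{2kU},\qquad \lim_{x\to\partial M}\big(U(x)+\log r(x)\big)=0.
\end{equation}
For metrics of class $C^{4,\alpha}$, see \cite[Corollary 1.4]{Li1}. We call $U$ the generalized Loewner--Nirenberg solution. The Cauchy--Dirichlet problem of the $\sigma_k$-Ricci curvature flow is
\begin{equation}\label{eq:flow}
\left\{
\begin{aligned}
&2ku_t=\log\sigma_k(\bar\nabla^2u)-\log\bar\beta_{k,n}-2ku&&\text{on }M\times[0,\infty),\\
&u(\cdot,0)=u_0&&\text{on }M,\\
&u=\phi&&\text{on }\partial M\times[0,\infty).
\end{aligned}\right.
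\end{equation}
The data are \emph{compatible} if $\phi$, $\phi_t$ and $\phi_{tt}$ take on $\partial M\times\{0\}$ the values dictated by $u_0$ and the equation; see \eqref{eq:compat}.

Li \cite[Theorem 1.3]{Li1} proved that the flow with compatible data exists for all time and converges to $U$ in $C^4_{loc}(M^\circ)$ under the following hypotheses. The manifold is a Euclidean domain or satisfies $Ric_g\leq-(n-1)g$. The function $u_0$ is a subsolution of the equation in \eqref{eq:LN}, subject to a further sign condition on $\partial M$. Finally, $\phi_t\geq0$, and $\phi\geq\log\xi(t)$ for large $t$, where $\xi\to\infty$ and $\xi'$ is bounded above. These hypotheses make $u$ increasing in $t$. The convergence is deduced from this monotonicity, and no rate is obtained. Our first theorem removes the hypotheses, except for the divergence of $\phi$.

\begin{thm}\label{thm:main}
Let $1\leq k\leq n$ and let $u_0\in C^{4,\alpha}(M)$ be admissible. Let $\phi$ be compatible with $u_0$ and belong to $C^{4+\alpha,2+\frac\alpha2}(\partial M\times[0,T])$ for all $T>0$. Then \eqref{eq:flow} has a unique admissible solution $u$ belonging to $C^{4+\alpha,2+\frac\alpha2}(M\times[0,T])$ for all $T>0$. Moreover, as $t\to\infty$:
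\begin{enumerate}
\item[(i)] If $\min_{\partial M}\phi(\cdot,t)\to\infty$, then $u(\cdot,t)\to U$ in $C^{4,\alpha}_{loc}(M^\circ)$.
\item[(ii)] If $u(\cdot,t)\to U$ pointwise in $M^\circ$, then $\sup_O\phi(\cdot,t)\to\infty$ for every nonempty open set $O\subset\partial M$.
\end{enumerate}
In particular, if the oscillation of $\phi(\cdot,t)$ on each component of $\partial M$ is bounded in $t$, then the flow converges to $U$ if and only if $\phi\to\infty$ uniformly.
\end{thm}

Admissibility and compatibility are necessary for a solution in this class to exist. Part (i) comes from a two-sided estimate of $U-u$, which is the main result of the paper. It involves the following function. We set
\[
a=\frac1n,\qquad b=\frac{n-1}n,\qquad \xi_+=\max\{\xi,0\}.
\]

\begin{defn}\label{def:V}
Let $B_s$ be a standard Brownian motion on $\R$ and let $X_s=bs+\sqrt{2a}\,B_s$. For a continuous function $m:[0,\infty)\to\R$, define
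\[
V_m(y,t)=\sup_{0\leq\tau\leq t}\E\Big[e^{-\tau}\big(y+X_\tau-m(t-\tau)\big)_+\Big],\qquad y\in\R,\ t\geq0,
\]
where the supremum is taken over stopping times.
\end{defn}

This is the optimal stopping problem associated with the equation
\begin{equation}\label{eq:model}
\psi_t+\psi=a\psi_{yy}+b\psi_y
\end{equation}
and the obstacle $(y-m(t))_+$. It depends only on $n$ and $m$.

\begin{thm}\label{thm:two}
Let $u$ be the solution in Theorem \ref{thm:main}, with no assumption on the behavior of $\phi$ for large $t$. Set
\[
\mlo(t)=\min_{\partial M}\phi(\cdot,t),\qquad \mhi(t)=\max_{\partial M}\phi(\cdot,t)_+,\qquad C_0=\max\Big\{\osc_Mu_0,\ \sup_{M^\circ}(u_0-U)\Big\}.
\]
There is a constant $C$, depending only on $(M,g)$ and $k$, such that on $M^\circ\times[0,\infty)$
\begin{equation}\label{eq:two}
V_{\mhi}\big(\rho(x)-C,t\big)-C_0e^{-t}\ \leq\ U(x)-u(x,t)\ \leq\ V_{\mlo}\big(\rho(x)+C,t\big)+C_0e^{-t}.
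\end{equation}
If $\mlo(t)\to\infty$ and $\Omega\Subset M^\circ$, then $\|U-u(\cdot,t)\|_{C^{4,\alpha}(\Omega)}\leq C_\Omega V_{\mlo}(C_\Omega,t)$ for large $t$.
\end{thm}

No derivative of $\phi$ enters \eqref{eq:two}. When $\phi$ is bounded below and has bounded oscillation, the main terms on the two sides agree up to a bounded translation in $y$. The rate of convergence can then be computed. We write $f_1\asymp f_2$ if $f_1/f_2$ lies between two positive constants for large $t$.

\begin{cor}\label{cor:rates}
Suppose that $\phi(x,t)-m(t)$ is bounded, where $m$ is continuous and $m(t)\to\infty$. Then, locally uniformly in $M^\circ$ as $t\to\infty$,
\begin{equation}\label{eq:I}
U-u=e^{-(1+o(1))I(t)},\qquad I(t)=\inf_{0<s\leq t}\Big\{s+\frac n{4s}\Big(m(t-s)-\frac{n-1}ns\Big)_+^2\Big\}.
\end{equation}
The following more precise statements also hold locally uniformly.
\begin{enumerate}
\item[(a)] If $m^2$ is Lipschitz on some half-line, then $U-u\asymp e^{-m(t)}$. This covers $\log\log t$, $c\log t$, and $t^c$ with $0<c\leq\frac12$.
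\item[(b)] If $m=ct$ with $c>0$, then $U-u\asymp e^{-c\mu t}$, where $\mu$ is the positive root of $\mu^2+(n-1+nc)\mu=n$.
\item[(c)] If $m=e^{\lambda t}$ with $\lambda>0$, then
\[
U-u=(1+o(1))\,\lambda\Big(\frac{(n-1)\,t}{n(1+\lambda)}\Big)^{1+\frac1\lambda}e^{-t}.
\]
\end{enumerate}
\end{cor}

There is also a limit to the speed of convergence which holds for all data.

\begin{cor}\label{cor:limit}
Every solution in Theorem \ref{thm:main} satisfies $t^{-1}e^t(U-u)\to+\infty$ uniformly on $M^\circ$. On the other hand, given any function $\omega(t)\to\infty$, one can modify $\phi$ for $t\geq1$ so that $U-u=o(\omega(t)\,te^{-t})$ locally uniformly.
\end{cor}

The equivalence at the end of Theorem \ref{thm:main} is false without a restriction on the oscillation: by Proposition \ref{prop:point}, the flow may converge to $U$ while $\phi$ stays bounded at a point. For data of unbounded oscillation we obtain the sufficient condition (i), the necessary condition (ii) and the estimate \eqref{eq:two}, but not a characterization of convergence.

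We mention some related work. For a semilinear scalar curvature flow, convergence from initial data which need not be subsolutions is proved in \cite{Li2}, under conditions on the derivatives of $\phi$. Analogous phenomena for the Ricci flow are studied in \cite{Li3,Li4}. For the elliptic problem with the Schouten tensor in place of the Ricci tensor, see \cite{GLN,LNX,DN1,DN2}.

Our estimates on finite time intervals adapt those of \cite{Li1}, which build on \cite{Guan,GSW,GV,LS}. The new part is the proof of \eqref{eq:two}. Near $\partial M$, the linearization of the flow at $U$ acts on functions of $\rho$ approximately as \eqref{eq:model}, and admissibility provides the obstacle. We compare $U-u$ with $V_m$ by doubling the variables, a device from the theory of viscosity solutions \cite{CIL}, with penalty functions chosen to absorb the nonlinear terms. Convergence of the derivatives then follows from Yu Wang's parabolic version \cite{WangYu} of Savin's small perturbation theorem \cite{Savin}. Savin's theorem was applied to the elliptic Loewner--Nirenberg problem in \cite{LNX}.

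In Section \ref{sec:barriers} we construct two bounded modifications of $\rho$ which serve as barriers. Section \ref{sec:apriori} contains the comparison principle and the a priori estimates. In Section \ref{sec:conv} we prove Theorems \ref{thm:main} and \ref{thm:two}, and in Section \ref{sec:rates} the two corollaries.

\section{Two global barrier functions}\label{sec:barriers}

We first fix notation. For a symmetric $2$-tensor $H$ and a $1$-form $\xi$, let
\[
P(H)=\frac{(n-2)H+(\tr H)g}{n-1},\qquad Q(\xi)=\frac{n-2}{n-1}\big(|\xi|^2g-\xi\otimes\xi\big),
\]
and let $Q(\xi,\xi')$ be the symmetric bilinear form with $Q(\xi,\xi)=Q(\xi)$. Then
\begin{equation}\label{eq:PQ}
\frac{|\xi|^2}{n-1}g\leq P(\xi\otimes\xi)\leq|\xi|^2g,\qquad P(\xi\otimes\xi)+Q(\xi)=|\xi|^2g .
\end{equation}
With $W_0=-Ric_g/(n-1)$, put
\[
W[u]=\frac{\bar\nabla^2u}{n-1}=W_0+P(\nabla^2u)+Q(du),\qquad F(W)=\frac1{2k}\log\frac{\sigma_k(W)}{\binom nk}.
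\]
The flow equation becomes
\begin{equation}\label{eq:F}
u_t+u=F(W[u]),
\end{equation}
and $U=F(W[U])$. On the convex cone $\Gamma_k^+$ the function $F$ is concave, and $F^{ij}=\partial F/\partial W_{ij}$ is positive definite. Also $F(g)=0$ and $F(\lambda W)=F(W)+\frac12\log\lambda$. Therefore
\begin{equation}\label{eq:trace}
F^{ij}W_{ij}=\tfrac12,\qquad \cF:=F^{ij}g_{ij}\geq\tfrac12e^{-2F(W)},
\end{equation}
where the inequality is concavity applied to $W$ and $e^{2F(W)}g$. The linearization of $F(W[\cdot])$ at $u$ is
\[
\cL_u\varphi=A^{ij}\nabla^2_{ij}\varphi+2F^{ij}Q(du,d\varphi)_{ij},\qquad A^{ij}=\frac{(n-2)F^{ij}+\cF g^{ij}}{n-1},
\]
and we have
\begin{equation}\label{eq:elliptic}
\frac{\cF}{n-1}|\xi|^2\leq A(\xi,\xi)\leq\cF|\xi|^2 .
\end{equation}
In this notation the compatibility conditions on $\partial M\times\{0\}$ are
\begin{equation}\label{eq:compat}
\phi=u_0,\qquad\phi_t=v,\qquad\phi_{tt}=\cL_{u_0}v-v,\qquad\text{where }v=F(W[u_0])-u_0 .
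\end{equation}

In the rest of this section, constants depend only on $(M,g)$ and $k$. Fix $\delta_0>0$ so that $r$ is $C^3$ on $\{r\leq\delta_0\}$. Let $p=\Psi'(\rho)$ and $p'=\Psi''(\rho)$ be bounded, and let $|\nabla\omega|+r|\nabla^2\omega|$ be bounded. Since $\nabla^2\rho=r^{-2}dr\otimes dr-r^{-1}\nabla^2r$, in this collar we have
\begin{equation}\label{eq:radial}
r^2W[\Psi(\rho)+\omega]=(p+p')P(dr\otimes dr)+p^2Q(dr)+O(r).
\end{equation}

We need the following rough asymptotics of $U$. Finer expansions in the smooth case can be found in \cite{WangYue}.

\begin{lem}\label{lem:U}
The function $\omega=U-\rho$ satisfies $|\omega|+r|\nabla\omega|+r^2|\nabla^2\omega|\leq Cr$ near $\partial M$.
\end{lem}

\begin{proof}
Take $\delta$ so small that $|\omega|\leq1$ on $\{r\leq\delta\}$, and let $v_\pm=\rho\pm r/\delta$ there. By \eqref{eq:radial},
\[
r^2W[v_\pm]=P(dr\otimes dr)+(1\mp r/\delta)^2Q(dr)+O(r),
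\]
uniformly in $\delta$. For small $\delta$, \eqref{eq:PQ} shows that both functions are admissible, that $F(W[v_+])\leq\rho+Cr\leq v_+$, and that $F(W[v_-])\geq\rho-Cr\geq v_-$. Hence neither $U-v_+$ nor $v_--U$ has a positive interior maximum. Both are nonpositive on $\{r=\delta\}$ and tend to zero at $\partial M$. Thus $|\omega|\leq r/\delta$.

Now let $r_0=r(x_0)$ be small, and work in the ball of radius $\frac12$ about $x_0$ for the metric $r_0^{-2}g$. These metrics are uniformly controlled in $C^{4,\alpha}$, and $U+\log r_0$ is a uniformly bounded solution of the $\sigma_k$-Ricci equation for them. The interior estimates of \cite{Guan} bound the first and second derivatives of an admissible solution on a smaller ball in terms of its supremum norm and the metric. The equation is therefore uniformly elliptic on a smaller ball, and the Evans--Krylov theorem gives a uniform $C^{2,\beta}$ bound for some $\beta>0$. By interpolation, $\omega$ is small in the rescaled $C^2$ norm. Next,
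\[
F(W[\rho])-\rho=F\big(g-rP(\nabla^2r)+r^2W_0\big)
\]
is $O(r_0)$ in the rescaled $C^1$ norm. Subtracting this from the equation for $U$, we see that $\omega$ solves a uniformly elliptic linear equation whose coefficients are bounded in $C^\beta$ and whose right hand side is $O(r_0)$ in $C^\beta$. By the Schauder estimates, the rescaled $C^2$ norm of $\omega$ near $x_0$ is $O(r_0)$.
\end{proof}

Write $L=\cL_U$. In this section and in Section \ref{sec:conv}, $A$ denotes the coefficient matrix of $L$. By Lemma \ref{lem:U} and \eqref{eq:radial}, near $\partial M$ we have
\begin{equation}\label{eq:WU}
r^2W[U]=g+O(r),
\end{equation}
and hence $F^{ij}(W[U])=\frac{r^2}{2n}(g^{ij}+O(r))$. It follows that
\begin{equation}\label{eq:Lr}
A^{ij}=r^2\big(ag^{ij}+O(r)\big),\qquad Lr=-\frac{n-2}nr+O(r^2),\qquad L\rho=b+O(r).
\end{equation}
In particular $A$ is comparable to $r^2g^{-1}$ on all of $M^\circ$.

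When $U-z$ is admissible, we set
\[
N[z]=U-F(W[U-z]).
\]
Then $u$ solves \eqref{eq:F} exactly when $z=U-u$ solves
\begin{equation}\label{eq:z}
z_t+z=N[z].
\end{equation}
We have
\begin{equation}\label{eq:expand}
W[U-z]=W[U]-P(\nabla^2z)-2Q(dU,dz)+Q(dz),
\end{equation}
so the concavity of $F$ gives
\begin{equation}\label{eq:Nlower}
N[z]\geq Lz-Cr^2|dz|^2\qquad\text{on }M^\circ.
\end{equation}
The first barrier provides an estimate in the opposite direction. For $0\leq q<1$ let
\[
\ell(q)=\log\frac1{1-q}-q\ \geq\ \frac{q^2}2 .
\]

\begin{lem}\label{lem:plus}
There are a function $\rho^+\in C^2(M^\circ)$, with $\rho^+-\rho$ bounded, and a constant $C_1$ with the following property. Let $x\in M^\circ$, let $\zeta$ be a $C^2$ function of one variable, and put $q=\zeta'(\rho^+(x))$ and $\gamma=\zeta''(\rho^+(x))$. If
\[
0\leq q<1,\qquad0\leq\gamma\leq\frac{1-q}{4(n-1)},
\]
then $U-\zeta(\rho^+)$ is admissible at $x$, and at $x$
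\begin{equation}\label{eq:Nupper}
N[\zeta(\rho^+)]\leq a\gamma+bq+C_1\big(\gamma^2+\ell(q)\big).
\end{equation}
\end{lem}

\begin{proof}
Take a smooth function $\chi:\R\to[0,\frac12]$ with $\chi=0$ on $(-\infty,0]$ and $\chi=\frac12$ on $[1,\infty)$. For a large constant $R$ define
\[
p(\eta)=\exp\Big(-\int_0^{\eta-R}\chi\Big),\qquad\rho^+=\int_R^\rho(1-p(\eta))\,d\eta .
\]
Then $\rho^+-\rho$ is bounded. On $\{\rho<R\}$ we have $\rho^+=0$, so $N[\zeta(\rho^+)]=0$ and there is nothing to prove. On $\{\rho\geq R\}$, the function $p=p(\rho)$ satisfies
\[
0<p\leq1,\qquad0\leq-p'\leq p/2,\qquad r\leq e^{-R}p .
\]
For large $R$, \eqref{eq:radial} and \eqref{eq:Lr} therefore give
\begin{align*}
r^2W[U-\rho^+]&\geq\Big(\frac p{2(n-1)}-Cr\Big)g\geq0,\\
A(d\rho^+,d\rho^+)&\leq(1-p)^2(a+Cr)\leq a,\\
L\rho^+&\leq b(1-p)+\tfrac12ap+Cr\leq b .
\end{align*}
Moreover $r|d\rho^+|\leq1$ and $r^2|\nabla^2\rho^+|\leq C$.

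Expanding the quadratic term, we find at $x$ that
\[
W[U-\zeta(\rho^+)]=(1-q)W[U]+qW[U-\rho^+]-q(1-q)Q(d\rho^+)-\gamma P(d\rho^+\otimes d\rho^+).
\]
By \eqref{eq:PQ} and \eqref{eq:WU}, for large $R$ this implies
\[
r^2W[U-\zeta(\rho^+)]\geq(1-q)\Big(1-Cr-\frac{n-2}{n-1}-\frac1{4(n-1)}\Big)g\geq\frac{1-q}{2(n-1)}\,g .
\]
This proves admissibility, and also
\begin{equation}\label{eq:crude}
N[\zeta(\rho^+)]\leq C+\tfrac12\ell(q).
\end{equation}
If $q+\gamma$ is less than a small fixed constant, then \eqref{eq:expand} and Taylor's formula for $F$ at $r^2W[U]$ give
\[
N[\zeta(\rho^+)]\leq\gamma A(d\rho^+,d\rho^+)+qL\rho^++C(q^2+\gamma^2),
\]
and \eqref{eq:Nupper} follows. Otherwise $\gamma^2+\ell(q)$ is bounded below by a positive constant, and \eqref{eq:Nupper} follows from \eqref{eq:crude}.
\end{proof}

The second barrier has to satisfy the reverse linear inequalities. A smooth function cannot do so at its minimum. We use the distance function on all of $M$ and treat the cut locus by Calabi's method of support functions \cite{Calabi}; compare \cite[Section 4]{GSW}.

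\begin{lem}\label{lem:minus}
There is a continuous function $\rho^-$ on $M^\circ$, with $\rho^--\rho$ bounded, having the following property. Near each $x_0\in M^\circ$ there is a $C^2$ function $\hat\rho\leq\rho^-$ with $\hat\rho(x_0)=\rho^-(x_0)$ such that, at $x_0$,
\[
A(d\hat\rho,d\hat\rho)\geq a,\qquad L\hat\rho\geq b,\qquad r|d\hat\rho|\leq C .
\]
\end{lem}

\begin{proof}
Near $x_0$ there is a $C^2$ function $\hat r\geq r$ with $\hat r=r$, $|d\hat r|=1$ and $|\nabla^2\hat r|\leq C$ at $x_0$. Indeed, if $r(x_0)<\delta_0$ we take $\hat r=r$. Otherwise we take $\hat r=r(x_1)+\mathrm{dist}(x_1,\cdot)$, where $x_1$ lies at a small fixed distance from $x_0$ on a shortest geodesic to $\partial M$. By \eqref{eq:Lr} and compactness, at $x_0$ we have
\[
A(d\hat r,d\hat r)\geq\frac{ar^2}{1+Cr},\qquad L\hat r\leq-\frac{n-2}nr+Cr^2,
\]
with $C$ independent of $x_0\in M^\circ$. Set
\[
\rho^-=-\log r+Ke^{-\lambda r},\qquad\hat\rho=-\log\hat r+Ke^{-\lambda\hat r}.
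\]
Choose $\lambda$ so large that $\lambda A(d\hat r,d\hat r)-L\hat r\geq\frac{n-2}nr$ for every $x_0$. Then, at $x_0$,
\[
A(d\hat\rho,d\hat\rho)\geq a\,\frac{(1+K\lambda e^{-\lambda r}r)^2}{1+Cr},\qquad L\hat\rho\geq b-Cr+\frac{n-2}nK\lambda e^{-\lambda r}r .
\]
Since $r$ is bounded and $n\geq3$, it suffices to take $K$ large.
\end{proof}

Both lemmas remain true, with the same constants, if a constant is added to $\rho^\pm$.

\section{A priori estimates for the flow}\label{sec:apriori}

An admissible function is a subsolution (supersolution) of \eqref{eq:F} if it satisfies this equation with $\leq$ (with $\geq$). Adding a constant multiple of $e^{-t}$ changes neither side of \eqref{eq:F}, so it preserves solutions, subsolutions and supersolutions. We use the comparison principle \cite[Lemma 3.1]{Li1} in the following form.

\begin{lem}\label{lem:comp}
Let $v_1$ be a subsolution and $v_2$ a supersolution on $M^\circ\times[t_1,t_2]$. Suppose that $v_1\leq v_2$ at $t=t_1$ and that $\limsup_{x\to\partial M}\max_t(v_1-v_2)\leq0$. Then $v_1\leq v_2$.
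\end{lem}

\begin{proof}
Otherwise $v_1-v_2$ attains a positive maximum at some $t>t_1$. There $W[v_1]\leq W[v_2]$, so $0<(v_1-v_2)_t+v_1-v_2\leq F(W[v_1])-F(W[v_2])\leq0$.
\end{proof}

Every admissible $u$ has $\tr W[u]>0$. In terms of the scalar curvature $R_g$, this says that
\begin{equation}\label{eq:subharm}
\Delta w\geq\frac{n-2}{4(n-1)}R_g\,w\geq-C_gw,\qquad w=e^{\frac{n-2}2u},
\end{equation}
where $C_g\geq0$ depends only on $g$. This inequality holds at each fixed time, and it is the source of the obstacle in Definition \ref{def:V}.

\begin{lem}\label{lem:obstacle}
Let $u$ be an admissible solution of \eqref{eq:flow}, and let $C_0$ and $\mhi$ be as in Theorem \ref{thm:two}. Then, with $C_2=C_2(M,g,k)$,
\[
u(x,t)-C_0e^{-t}\leq\min\{U(x),\ \mhi(t)+C_2\}.
\]
\end{lem}

\begin{proof}
Let $\tilde u=u-C_0e^{-t}$. Lemma \ref{lem:comp} gives $\tilde u\leq U$. Fix $\delta>0$ so small that $\omega=2-r^2/\delta^2$ satisfies $\Delta\omega+C_g\omega<0$ on $\{r\leq\delta\}$. By \eqref{eq:subharm}, for each $t$ the maximum of $e^{\frac{n-2}2\tilde u}/\omega$ over this collar is attained on its boundary. Now use $1\leq\omega\leq2$, the bound $\tilde u\leq\mhi(t)$ on $\partial M$, the bound $\tilde u\leq U\leq C$ on $\{r\geq\delta\}$, and $\mhi\geq0$.
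\end{proof}

The corresponding estimates to the next proposition are stated in \cite{Li1} for increasing solutions. We give a proof which uses only a two-sided bound for $u_t$.

\begin{prop}\label{prop:C2}
Let $u_0$ and $\phi$ be as in Theorem \ref{thm:main} and let $T<\infty$. Let $u$ be an admissible solution of \eqref{eq:flow} on $M\times[0,T)$ which belongs to $C^{4+\alpha,2+\frac\alpha2}(M\times[0,T'])$ for all $T'<T$. Then $|u|+|u_t|+|\nabla u|+|\nabla^2u|$ is bounded on $M\times[0,T)$.
\end{prop}

\begin{proof}
In this proof constants may depend on $T$, $u_0$ and $\phi$. Maxima are taken over $t\leq T'$, and the bounds do not depend on $T'<T$. Write $\mathcal P=\cL_u-\partial_t$. Extend $\phi$ to $\Phi\in C^{4+\alpha,2+\frac\alpha2}(M\times[0,T])$ with $\Phi(\cdot,0)=u_0$.

\emph{Step 1: $u$ and $u_t$.} Differentiating \eqref{eq:F} in $t$ gives $\mathcal Pu_t=u_t$. So $|u_t|$ is bounded by its maximum on the parabolic boundary. Hence $u_t$, $u$ and $F(W[u])$ are bounded, and $\cF\geq c>0$ by \eqref{eq:trace}.

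\emph{Step 2: the gradient on the boundary.} By \eqref{eq:subharm}, $\Delta w\geq-C$. So at each time $w$ lies below the solution of $\Delta\tilde w=-C$ with the same boundary values. This bounds the inner normal derivative of $u$ from above. For the lower bound, let $\underline u=\Phi-\log(1+r/\epsilon)$ on $\{r\leq\sqrt\epsilon\}$. We have
\[
W[\underline u]=(r+\epsilon)^{-2}\big(g+O(r+\epsilon)\big),\qquad\underline u_t+\underline u\leq C .
\]
For small $\epsilon$, therefore, $\underline u$ is a subsolution, and it lies below $u$ on the parabolic boundary of the collar. The proof of Lemma \ref{lem:comp} gives $\underline u\leq u$ in the collar, with equality on $\partial M$. Thus $|\nabla u|\leq C$ on $\partial M$.

\emph{Step 3: the gradient on $M$.} Differentiating \eqref{eq:F} once, commuting derivatives and using \eqref{eq:elliptic}, we get
\begin{equation}\label{eq:grad}
\mathcal P|\nabla u|^2\geq\frac{2\cF}{n-1}|\nabla^2u|^2-C\cF(1+|\nabla u|^2).
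\end{equation}
Since $Q(du)\geq0$, we also have $\mathcal Pu=F^{ij}(W[u]-W_0+Q(du))_{ij}-u_t\geq-C\cF$. Hence $\mathcal Pe^u\geq\cF(c|\nabla u|^2-C)$. For large $K$,
\[
\mathcal P\big(|\nabla u|^2+Ke^u\big)\geq\cF\big(|\nabla u|^2-C_K\big),
\]
and the maximum principle and Step 2 bound $|\nabla u|$.

\emph{Step 4: the Hessian on the boundary.} On $\{r\leq\delta_0\}$ choose finitely many $C^2$ vector fields $Y_j$ which are tangent to the level sets of $r$ and span their tangent spaces. Put $v_j=Y_j(u-\Phi)$ and $D=1+\sum_j|\nabla v_j|$. All components of $\nabla^2u$ except $u_{rr}$ are $O(D)$, so
\[
W[u]=u_{rr}P(dr\otimes dr)+O(D).
\]
The trace of $W[u]$ is positive, and its least eigenvalue is at most $e^{2F(W[u])}\leq C$. By \eqref{eq:PQ}, $u_{rr}=O(D)$ as well. Thus $|\nabla^2u|\leq CD$ in the collar.

Differentiating \eqref{eq:F} along $Y_j$ gives $|\mathcal Pv_j|\leq C\cF(1+|\nabla^2u|)\leq C\cF D$. So the functions $\Psi=\pm v_i+\sum_jv_j^2$ satisfy
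\[
\mathcal P\Psi\geq\frac{2\cF}{n-1}\sum_j|\nabla v_j|^2-C\cF D\geq-C\cF .
\]
They are bounded, and they vanish on $\partial M$ and at $t=0$. For large $\lambda$ we have $\mathcal P(1-e^{-\lambda r})\leq-c\cF$ in the collar. The maximum principle gives $\Psi\leq K(1-e^{-\lambda r})$ for large $K$, and hence $|v_i|\leq Cr$. Therefore $D$ and $|\nabla^2u|$ are bounded on $\partial M$.

\emph{Step 5: the Hessian on $M$.} Consider the maximum of $\nabla^2u(e,e)+K|\nabla u|^2$ over points, times and unit vectors $e$. Suppose that it is not attained on the parabolic boundary. Extend $e$ to a unit vector field with $\nabla e=0$ and $|\nabla^2e|\leq C$ at the maximum point. Differentiating \eqref{eq:F} twice, using the concavity of $F$ and commuting derivatives, we get there
\[
\mathcal P\big(\nabla^2u(e,e)\big)\geq-C\cF(1+|\nabla^2u|^2).
\]
With \eqref{eq:grad} and $K$ large, this yields $0\geq\cF(|\nabla^2u|^2-C_K)$ at that point. Together with Step 4, this bounds $\nabla^2u$ from above everywhere. Since $\tr W[u]>0$ gives $\Delta u\geq-C$, the proof is complete.
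\end{proof}

\section{Convergence of the flow}\label{sec:conv}

\begin{prop}\label{prop:exist}
The existence and uniqueness assertions of Theorem \ref{thm:main} hold.
\end{prop}

\begin{proof}
Uniqueness follows from Lemma \ref{lem:comp}. The equation is parabolic at the admissible function $u_0$. By \eqref{eq:compat}, linear theory and the inverse function theorem give a solution of the required regularity on a maximal interval $[0,T)$. Suppose that $T<\infty$. By Proposition \ref{prop:C2}, $W[u]$ is bounded and $\sigma_k(W[u])$ is bounded away from zero. So $W[u]$ stays in a compact subset of $\Gamma_k^+$, and the equation is uniformly parabolic and concave in $\nabla^2u$. Krylov's estimates up to the boundary and the Schauder estimates \cite{Krylov,Lieberman} bound $u$ in $C^{4+\alpha,2+\frac\alpha2}(M\times[T/2,T))$. Thus $u$ extends to $t=T$, where it is admissible and compatible with $\phi$. It can then be continued, which contradicts maximality.
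\end{proof}

We next collect the properties of $V_m$ that are used below. For a Lipschitz function $\psi_0$ on $\R$, put
\[
S_t\psi_0(y)=e^{-t}\,\E\,\psi_0(y+X_t).
\]
This is the solution of \eqref{eq:model} with initial value $\psi_0$, and it is smooth for $t>0$. Let $\mathcal C$ be the class of nonnegative, nondecreasing, convex, $1$-Lipschitz functions on $\R$. It is preserved by $S_t$, by averages, and by suprema that are finite.

\begin{lem}\label{lem:V}
Let $m$ be continuous and let $G_t(y)=(y-m(t))_+$.
\begin{enumerate}
\item[(i)] $V_m(\cdot,t)\in\mathcal C$ and $V_m(\cdot,t)\geq G_t$.
\item[(ii)] For a partition $0=t_0<\dots<t_J=t$, set $\psi_0=G_0$ and $\psi_j=\max\{G_{t_j},S_{t_j-t_{j-1}}\psi_{j-1}\}$. Then $\psi_J\leq V_m(\cdot,t)$, and $\psi_J$ increases to $V_m(\cdot,t)$ along the dyadic partitions.
\item[(iii)] $V_m(\cdot,t+s)\geq S_sV_m(\cdot,t)\geq e^{-s}V_m(\cdot,t)$ for $s\geq0$.
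\item[(iv)] For $0\leq s\leq t$ and $0\leq T\leq t$,
\begin{align}
V_m(y,t)&\geq e^{s-t}\big(y+b(t-s)-m(s)\big),\label{eq:Vlow}\\
V_m(y,t)&\leq\exp\Big(y-\min_{[t-T,t]}m\Big)+\exp\Big(\tfrac12\big(y-T-\min_{[0,t]}m\big)\Big).\label{eq:Vup}
\end{align}
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is clear from the definition, since $\max_{s\leq t}|X_s|$ is integrable. By backward induction \cite[Chapter I]{PS}, $\psi_J(y)$ is the supremum in Definition \ref{def:V} restricted to stopping times with values in $\{t-t_j\}$. Any stopping time can be rounded up to one of these, so (ii) follows from the continuity of $m$ and dominated convergence. For the first inequality in (iii), append the point $t+s$ to the dyadic partitions of $[0,t]$ and use (ii). The second follows from Jensen's inequality and $b>0$.

To prove \eqref{eq:Vlow}, take $\tau=t-s$. Since $a+b=1$, the process $e^{X_s-s}$ is a martingale, and its square root is a supermartingale. Now \eqref{eq:Vup} follows by using $\xi_+\leq e^\xi$ on $\{\tau\leq T\}$ and $\xi_+\leq e^{\xi/2}$ on $\{\tau>T\}$.
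\end{proof}

In the next two propositions $u$ is the solution given by Proposition \ref{prop:exist}.

\begin{prop}\label{prop:upper}
The second inequality in \eqref{eq:two} holds.
\end{prop}

\begin{proof}
Let $\Lambda=\max\{4(n-1),nC_1\}$, with $C_1$ from Lemma \ref{lem:plus}. Add a constant to $\rho^+$ so that $\rho^+\geq U+\Lambda+1$. The function $z=U-u-C_0e^{-t}$ solves \eqref{eq:z}. We shall prove that
\begin{equation}\label{eq:goal}
z(x,t)\leq V_{\mlo}(\rho^+(x),t).
\end{equation}
We use the penalty function
\[
h(\xi)=\xi-\Lambda+\Lambda e^{-\xi/\Lambda}.
\]
It satisfies $h(0)=0$ and $h(\xi)\geq\xi-\Lambda$, and $h(\xi)\to\infty$ as $|\xi|\to\infty$. At a point where $q=h'\geq0$, we have
\begin{equation}\label{eq:h}
q<1,\qquad h=\Lambda\ell(q),\qquad h''=\frac{1-q}\Lambda .
\end{equation}

\emph{Step 1: smooth supersolutions.} Let $\psi$ be smooth on $\R\times[0,T]$, with
\begin{equation}\label{eq:psi}
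\psi(\cdot,t)\in\mathcal C,\qquad\psi(y,t)\geq y-\mlo(t),\qquad\psi_t+\psi\geq a\psi_{yy}+b\psi_y .
\end{equation}
We claim that
\[
\Theta(x,y,t):=z(x,t)-\psi(y,t)-h(\rho^+(x)-y)\leq0\qquad\text{on }M^\circ\times\R\times[0,T].
\]
Since $\psi+h\geq\rho^+-\Lambda-\mlo\geq U+1-\mlo$, we have
\[
\Theta\leq\mlo(t)-u(x,t)-1-C_0e^{-t}.
\]
So $\Theta<0$ for $x$ near $\partial M$. Also $\Theta<0$ at $t=0$, because $C_0\geq\osc u_0$. Finally, $\Theta\to-\infty$ as $|y|\to\infty$, locally uniformly in $x$. If the claim fails, $\Theta$ therefore attains a positive maximum at a point $(x_0,y_0,t_0)$ with $t_0>0$.

At this point $q:=\psi_y=h'\in[0,1)$. Put $\nu=\psi_{yy}\geq0$, $\kappa=h''>0$, $\theta=\kappa/(\nu+\kappa)$ and $\eta_0=\rho^+(x_0)$. Define
\[
y(\eta)=y_0+\theta(\eta-\eta_0),\qquad\zeta(\eta)=\psi(y(\eta),t_0)+h(\eta-y(\eta)).
\]
Then $\zeta'(\eta_0)=q$ and $\gamma:=\zeta''(\eta_0)=\nu\kappa/(\nu+\kappa)$. By \eqref{eq:h},
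\begin{equation}\label{eq:gain}
0\leq\gamma\leq\kappa=\frac{1-q}\Lambda,\qquad\nu-\gamma=\frac{\nu^2}{\nu+\kappa}\geq\frac{\gamma^2}\kappa\geq\Lambda\gamma^2 .
\end{equation}
Thus Lemma \ref{lem:plus} applies at $x_0$. The function $z(\cdot,t_0)-\zeta(\rho^+)$ has a maximum at $x_0$, so $W[U-z]\geq W[U-\zeta(\rho^+)]$ there. Hence
\[
N[z]\leq N[\zeta(\rho^+)]\leq a\gamma+bq+C_1\big(\gamma^2+\ell(q)\big).
\]
On the other hand, $z_t\geq\psi_t$ and $z>\psi+h$ at the maximum point. By \eqref{eq:psi}, \eqref{eq:h} and \eqref{eq:gain},
\[
z_t+z>a\nu+bq+\Lambda\ell(q)\geq a\gamma+bq+a\Lambda\gamma^2+\Lambda\ell(q).
\]
Since $a\Lambda\geq C_1$, this contradicts \eqref{eq:z}. The claim is proved. Taking $y=\rho^+(x)$ gives $z(x,t)\leq\psi(\rho^+(x),t)$.

\emph{Step 2: approximation.} Write $V=V_{\mlo}$. By Lemma \ref{lem:V}, $V$ is continuous in $y$ and $e^tV$ is nondecreasing in $t$. So $V$ is measurable and locally bounded. Fix $T$ and $0<\epsilon<1$, and let $\omega$ be the modulus of continuity of $\mlo$ on $[0,T+1]$. Let $j_\epsilon$ be a smooth probability density with compact support in $(0,\epsilon)^2$, and set
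\[
\psi(y,t)=\iint V(y+\omega(\epsilon)+\eta,\,t+s)\,j_\epsilon(\eta,s)\,d\eta\,ds .
\]
This function is smooth and has the first two properties in \eqref{eq:psi} for $t\leq T$. Lemma \ref{lem:V}(iii) gives $\psi(\cdot,t+s)\geq S_s\psi(\cdot,t)$. Differentiating at $s=0$ gives the third property. By Step 1 and Lemma \ref{lem:V}(iii), for $\epsilon\leq t\leq T$,
\[
z(x,t-\epsilon)\leq\psi(\rho^+(x),t-\epsilon)\leq e^\epsilon\,V\big(\rho^+(x)+\omega(\epsilon)+\epsilon,\,t\big).
\]
Letting $\epsilon\to0$ proves \eqref{eq:goal} for $t>0$. For $t=0$ it follows from $z(\cdot,0)\leq U-\mlo(0)$. Since $\rho^+\leq\rho+C$, the proof is complete.
\end{proof}

\begin{prop}\label{prop:lower}
The first inequality in \eqref{eq:two} holds.
\end{prop}

\begin{proof}
Now let $z=U-u+C_0e^{-t}$, which again solves \eqref{eq:z}. By \eqref{eq:Nlower} and Lemma \ref{lem:minus}, there is a constant $\Lambda=\Lambda(M,g,k)>0$ such that, for each $x_0$ and its support function $\hat\rho$,
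\begin{equation}\label{eq:Lam}
N[z]\geq Lz-\tfrac12\Lambda q^2\quad\text{at }x_0,\qquad\text{whenever }dz=q\,d\hat\rho\text{ at }x_0 .
\end{equation}
Subtract a constant from $\rho^-$ so that $\rho^-\leq U-C_2-\Lambda/2$. We say that $\psi_0\in\mathcal C$ is \emph{dominated at time $t$} if
\[
\psi_0(y)\leq z(x,t)+\frac{(y-\rho^-(x))^2}{2\Lambda}\qquad\text{for all }x\in M^\circ,\ y\in\R .
\]
Lemma \ref{lem:obstacle} gives
\begin{equation}\label{eq:obst}
z\geq\big(\rho^-+\tfrac12\Lambda-\mhi(t)\big)_+ .
\end{equation}
Since $\xi\leq\frac\Lambda2+\frac{\xi^2}{2\Lambda}$, it follows that $(y-\mhi(t))_+$ is dominated at time $t$.

We claim that if $\psi_0$ is dominated at time $t_1$, then $S_{t_2-t_1}\psi_0$ is dominated at each time $t_2>t_1$. Fix $0<\vartheta<1$ and let $\psi(\cdot,t)=\vartheta S_{t-t_1}\psi_0$. On $M^\circ\times\R\times[t_1,t_2]$ consider
\[
\Theta(x,y,t)=\psi(y,t)-\frac{(y-\rho^-(x))^2}{2\Lambda}-z(x,t).
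\]
It is nonpositive at $t=t_1$. The function $\psi-\vartheta y_+$ is bounded above. Hence, by \eqref{eq:obst}, $\Theta\to-\infty$ as $x\to\partial M$, uniformly in $(y,t)$. Also $\Theta\to-\infty$ as $|y|\to\infty$, locally uniformly in $x$. If $\Theta$ is positive somewhere, it thus attains a positive maximum at a point $(x_0,y_0,t_0)$ with $t_0>t_1$.

At this point $q:=\psi_y=(y_0-\rho^-(x_0))/\Lambda\geq0$, and
\begin{equation}\label{eq:contra}
z_t+z<\psi_t+\psi-\tfrac12\Lambda q^2 .
\end{equation}
Let $\hat\rho$ be the support function at $x_0$. Since $\psi$ is nondecreasing in $y$, the function $\psi(\hat\rho+\Lambda q,t_0)-z(\cdot,t_0)$ has a local maximum at $x_0$. So $dz=q\,d\hat\rho$ there, and
\[
Lz\geq\psi_{yy}A(d\hat\rho,d\hat\rho)+qL\hat\rho\geq a\psi_{yy}+b\psi_y=\psi_t+\psi .
\]
Together with \eqref{eq:Lam} and \eqref{eq:contra}, this contradicts \eqref{eq:z}. Hence $\Theta\leq0$, and the claim follows by letting $\vartheta\to1$.

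The maximum of two dominated functions is dominated. By induction, each function $\psi_j$ of Lemma \ref{lem:V}(ii), with $m=\mhi$, is dominated at time $t_j$. Therefore $V_{\mhi}(\cdot,t)$ is dominated at time $t$. Taking $y=\rho^-(x)\geq\rho(x)-C$ finishes the proof.
\end{proof}

Without monotonicity, the maximum principle gives no lower bound for $u_t$ that is uniform in time, so uniform parabolicity is not known in advance. We use instead the following special case of \cite[Theorem 1.1]{WangYu}. Here $\mathcal Q_s=B_s(0)\times(-s^2,0]\subset\R^n\times\R$.

\begin{thm}[Yu Wang]\label{thm:wang}
Let $G(H,p,z,x)$ be continuous and nondecreasing in the symmetric matrix $H$, with $G(0,0,0,x)=0$. Suppose that, on the set where $|H|,|p|,|z|<2\delta$, the function $G$ is uniformly elliptic and bounded in $C^2$. Then there are $\mu_0,C>0$, depending only on $n$, $\alpha$, $\delta$ and the bounds on this set, with the following property. Every solution of $z_t=G(D^2z,Dz,z,x)$ in $\mathcal Q_1$ with $|z|\leq\mu_0$ satisfies
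\[
|z|,\,|Dz|,\,|D^2z|\leq\delta\quad\text{in }\mathcal Q_{1/2},\qquad\|z\|_{C^{2+\alpha,1+\frac\alpha2}(\mathcal Q_{1/2})}\leq C .
\]
\end{thm}

\begin{lem}\label{lem:smooth}
Let $\Omega\Subset\Omega'\Subset M^\circ$. There are $\mu_0,C>0$, independent of $u$ and of $t\geq1$, such that
\[
\|U-u(\cdot,t)\|_{C^{4,\alpha}(\Omega)}\leq C\sup_{\Omega'\times[t-1,t]}|U-u|
\]
whenever the supremum on the right is at most $\mu_0$.
\end{lem}

\begin{proof}
Cover $\overline\Omega$ by finitely many small coordinate balls, and apply Theorem \ref{thm:wang}, after a fixed rescaling, to equation \eqref{eq:z} for $z=U-u$. To obtain an operator defined for all matrices, replace $F$ by $\max\{F,-j\}$ in $\Gamma_k^+$ and by $-j$ outside $\Gamma_k^+$. This function is continuous and nondecreasing. For large $j$ it agrees with $F$ on a fixed neighborhood of $W[U]$, and also along $u$ on $\overline{\Omega'}\times[t-1,t]$. The constants of Theorem \ref{thm:wang} do not depend on $j$.

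On smaller cylinders we obtain a uniform $C^{2+\alpha,1+\frac\alpha2}$ bound for $z$, with $W[u]$ close to $W[U]$. The Schauder estimates improve this to a uniform $C^{4+\alpha,2+\frac\alpha2}$ bound. Now write
\[
z_t+z=\Big(\int_0^1\cL_{U-sz}\,ds\Big)z .
\]
This is a homogeneous, uniformly parabolic linear equation with coefficients bounded in $C^{2+\alpha,1+\frac\alpha2}$. The interior Schauder estimate for it proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:two}]
Existence, uniqueness and \eqref{eq:two} were proved in Propositions \ref{prop:exist}, \ref{prop:upper} and \ref{prop:lower}.

Suppose that $\mlo\to\infty$. By \eqref{eq:Vup} with $T=t/2$, we have $V_{\mlo}(y,t)\to0$ for each $y$. So \eqref{eq:two} gives $u\to U$ locally uniformly. By Lemma \ref{lem:V}(iii), and by \eqref{eq:Vlow} with $s=0$, for $\Omega'\Subset M^\circ$ and large $t$ we have
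\[
\sup_{\Omega'\times[t-1,t]}|U-u|\leq e\,V_{\mlo}(C_{\Omega'},t)+C_0e^{1-t}\leq3V_{\mlo}(C_{\Omega'},t).
\]
Lemma \ref{lem:smooth} now yields Theorem \ref{thm:main}(i) and the last assertion of Theorem \ref{thm:two}.

To prove Theorem \ref{thm:main}(ii), suppose that $w_j=e^{\frac{n-2}2u(\cdot,t_j)}\leq K$ on $O$ for some sequence $t_j\to\infty$. Lemma \ref{lem:obstacle} gives $w_j\leq Cr^{-\frac{n-2}2}$, so $\int_Mw_j^{1/n}$ is bounded. By \eqref{eq:subharm}, $(\Delta+C_g)(w_j-K)\geq-C_gK$. The local maximum principle at the boundary \cite[Theorem 9.26]{GT} bounds a subsolution which is nonpositive on a boundary portion in terms of the right hand side and the $L^p$ integral of its positive part, for any $p>0$. With $p=1/n$, it shows that the $w_j$ are uniformly bounded in a fixed neighborhood in $M$ of a point of $O$. Since $U$ is unbounded there, $u(\cdot,t_j)$ does not converge pointwise to $U$.
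\end{proof}

Finally, we show that the condition in Theorem \ref{thm:main}(i) is not necessary in general. For an example, let $\phi(x,t)=tf(x)$ for large $t$, where $f\geq0$ vanishes at exactly one point.

\begin{prop}\label{prop:point}
Let $x_0\in\partial M$. Suppose that $\phi$ is bounded below and that $\phi(\cdot,t)\to\infty$ locally uniformly on $\partial M\setminus\{x_0\}$. Then $u(\cdot,t)\to U$ in $C^{4,\alpha}_{loc}(M^\circ)$.
\end{prop}

\begin{proof}
Take coordinates centered at $x_0$ with $M=\{x^n\geq0\}$ and $g_{ij}(0)=\delta_{ij}$, and let $\theta=x^n/|x|$. On the closed upper unit hemisphere, $d\theta$ vanishes only at the pole, where $-D^2\theta=\mathrm{diag}(1,\dots,1,0)$. So for large $\lambda$ the Euclidean tensor
\[
P(D^2e^{-\lambda\theta})=\lambda e^{-\lambda\theta}\big(\lambda P(d\theta\otimes d\theta)-P(D^2\theta)\big)
\]
is positive definite on this hemisphere. By homogeneity, for large $K$ the function $\beta=\log|x|+Ke^{-\lambda\theta}$ satisfies, near $x_0$ and with respect to $g$,
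\[
P(\nabla^2\beta)\geq c|x|^{-2}g,\qquad|\nabla\beta|\leq C|x|^{-1}.
\]
Extend $\beta$ from a small neighborhood of $x_0$ to a nonpositive $C^2$ function on $M\setminus\{x_0\}$.

Let $v_j\in C^{4,\alpha}(M)$ be the admissible solution of $F(W[v_j])=v_j$ with $v_j=j$ on $\partial M$; see \cite{GSW} and \cite[Corollary 1.5]{Li1}. Applying \eqref{eq:two} and \eqref{eq:Vup} to this stationary solution and letting $T=t\to\infty$ gives $U-v_j\leq e^{\rho+C-j}$. Since $Q\geq0$, the bounds on $\beta$ give $W[v_j+\epsilon\beta]\geq W[v_j]-C_j\epsilon g$. Hence, for a suitable $C_j'\geq0$ and all small $\epsilon>0$, the function $v=v_j+\epsilon\beta-C_j'\epsilon$ is a stationary subsolution.

Since $v\to-\infty$ at $x_0$, the hypotheses give a time $t_1$ such that $v\leq\phi(\cdot,t)$ on $\partial M$ for all $t\geq t_1$. By Lemma \ref{lem:comp}, $u\geq v-C'e^{-t}$ for some constant $C'$ and all $t\geq t_1$. Let $t\to\infty$, then $\epsilon\to0$, and then $j\to\infty$. Together with Lemma \ref{lem:obstacle}, this shows that $u\to U$ locally uniformly. Lemma \ref{lem:smooth} completes the proof.
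\end{proof}

\section{The rate of convergence}\label{sec:rates}

It remains to estimate $V_m$. Note that $V_m$ is nonincreasing in $m$, and that $V_{m+c}(y,t)=V_m(y-c,t)$ for a constant $c$. We use two further facts.

First, for $c\geq0$ let $\mu$ be the positive root of $a\mu^2+(b+c)\mu=1$; thus $\mu=1$ if $c=0$. The process $e^{\mu(X_s+cs)-s}$ is a martingale. So the first time $\tau_d$ at which $X_s+cs$ reaches a level $d>0$ satisfies $\E e^{-\tau_d}=e^{-\mu d}$, and hence
\begin{equation}\label{eq:hit}
\E\big[e^{-\tau_d};\ \tau_d\leq T\big]\geq e^{-\mu d}-e^{-T}.
\end{equation}
Second, suppose that $\Phi(\xi)=\sup_{s\geq0}e^s(\xi-m(s))_+$ has at most polynomial growth. This function is convex and nondecreasing, so $\Phi(y+X_s)$ is a submartingale. The payoff in Definition \ref{def:V} is at most $e^{-t}\Phi(y+X_\tau)$, and therefore
\begin{equation}\label{eq:Phi}
V_m(y,t)\leq e^{-t}\,\E\,\Phi(y+X_t).
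\end{equation}

\begin{proof}[Proof of Corollary \ref{cor:rates}]
Both $\mlo-m$ and $\mhi-m$ are bounded. By \eqref{eq:two}, and by \eqref{eq:Vlow} with $s=0$, on each compact subset of $M^\circ$ we have
\[
(1-C/t)\,V_m(-C,t)\leq U-u\leq(1+C/t)\,V_m(C,t)
\]
for large $t$. So it suffices to prove each assertion for $V_m(y,t)$ with $y$ fixed. Below, $t$ is large, and constants may depend on $y$ and $m$.

\emph{Proof of \eqref{eq:I}.} Put
\[
J_y(s)=s+\frac{(m(t-s)-bs-y)_+^2}{4as},\qquad I_y=\inf_{0<s\leq t}J_y(s),
\]
so that $I=I(t)=I_0$. Since $m\to\infty$, we have $I\to\infty$. Fix a small $\epsilon>0$. We have $(\xi+|y|)_+^2\leq(1+\epsilon)\xi_+^2+C_\epsilon$, and $C_\epsilon$ may be omitted when $\xi$ is large. For $s\leq1$ the quantity $m(t-s)-bs$ is large. Treating $s\leq1$ and $s\geq1$ separately, we get $I_y\leq(1+\epsilon)I+C_\epsilon$, and likewise with $I$ and $I_y$ interchanged. Thus $I_y=(1+o(1))I$.

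The variable $Y_s=X_s-bs$ is Gaussian with mean zero and variance $2as$. Taking $\tau=s$ gives
\[
V_m(y,t)\geq e^{-s}\,\mathbb P\big(Y_s\geq m(t-s)-bs-y+1\big)\geq c_\epsilon e^{-(1+\epsilon)J_{y-1}(s)} .
\]
Hence $V_m(y,t)\geq c_\epsilon e^{-(1+\epsilon)I_{y-1}}$.

For the upper bound we use a Gaussian mixture of exponential martingales, as in \cite{RS}. Let $\delta=I^{-2}$ and
\[
H_s=s+\frac{Y_s^2}{4a(s+\delta)},\qquad Z_s=(s+\delta)^{-1/2}e^{H_s-s}.
\]
By It\^o's formula $Z_s$ is a positive local martingale, so $\E Z_\tau\leq Z_0=I$. Suppose that the payoff at time $s$ is positive, that is, $Y_s>m(t-s)-bs-y$. If $s\geq\delta/\epsilon$, then $H_s\geq J_y(s)/(1+\epsilon)$. If $s<\delta/\epsilon$, then $Y_s\geq1$ and $H_s\geq c_\epsilon I^2$. In both cases $H_s\geq(1-2\epsilon)I$. Since $m$ is bounded below and $s+|Y_s|\leq C(1+H_s)$, we obtain
\[
e^{-s}\big(y+X_s-m(t-s)\big)_+\leq C(1+H_s)^{3/2}e^{-H_s}Z_s\leq C_\epsilon e^{-(1-3\epsilon)I}Z_s .
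\]
The resulting bound on the payoff is trivially true when the payoff vanishes. Therefore $V_m(y,t)\leq C_\epsilon Ie^{-(1-3\epsilon)I}$, and \eqref{eq:I} follows.

\emph{Proof of (a).} Let $T=2m(t)$, which is $O(\sqrt t)$. Since $m^2$ is Lipschitz, there is a constant $K$ such that $|m(t-s)-m(t)|\leq K$ for $0\leq s\leq T$. So \eqref{eq:Vup} gives $V_m(y,t)\leq Ce^{-m(t)}$. Next apply \eqref{eq:hit} with $c=0$ and $d=m(t)+K+1-y$. The stopping time $\min\{\tau_d,T\}$ gives
\[
V_m(y,t)\geq e^{-d}-e^{-2m(t)}\geq C^{-1}e^{-m(t)} .
\]

\emph{Proof of (b).} The inequality $\xi_+\leq\mu^{-1}e^{\mu\xi}$ and the martingale $e^{\mu(X_s+cs)-s}$ give $V_m(y,t)\leq\mu^{-1}e^{\mu(y-ct)}$. By \eqref{eq:hit} with $d=ct+1-y$ and $T=t$, we have $V_m(y,t)\geq e^{-\mu d}-e^{-t}$. Since $c\mu<1$, this proves (b).

\emph{Proof of (c).} In this case
\[
\Phi(\xi)\leq\sup_{w>0}w^{1/\lambda}(\xi-w)_+=\lambda\Big(\frac{\xi_+}{1+\lambda}\Big)^{1+\frac1\lambda}.
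\]
As $X_t/t\to b$ in $L^p$ for every finite $p$, \eqref{eq:Phi} gives the upper bound. The lower bound is \eqref{eq:Vlow} with $s$ defined by $e^{\lambda s}=bt/(1+\lambda)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:limit}]
The function $\rho$ is bounded below. By \eqref{eq:two} and \eqref{eq:Vlow}, for every fixed $s\geq0$,
\[
\liminf_{t\to\infty}\ \frac{e^t}t\inf_{M^\circ}\big(U-u(\cdot,t)\big)\geq be^s .
\]
Letting $s\to\infty$ proves the first assertion.

Given $\omega$, choose a continuous, strictly increasing, unbounded function $\omega_1$ on $[0,\infty)$ with $\omega_1(0)=1$, $\omega_1(\xi)\leq1+\xi$ and $\omega_1=o(\omega)$. Put $m(s)=\omega_1^{-1}(e^s)$. If $\xi>m(s)$, then $e^s<\omega_1(\xi)$. Hence $\Phi(\xi)\leq\xi_+\omega_1(\xi_+)$. Since $b<1$, \eqref{eq:Phi} gives, for fixed $y$,
\[
e^tV_m(y,t)\leq t\,\omega_1(t)+\E\big[(1+y+X_t)^2;\ y+X_t>t\big]=t\,\omega_1(t)+o(1).
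\]
Modify $\phi$ for $t\geq1$, keeping its regularity, so that $\phi(\cdot,t)\geq m(t)$ for $t\geq2$. Then $\mlo\geq m-C$ on $[0,\infty)$, and \eqref{eq:two} proves the second assertion.
\end{proof}

\end{document}
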